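\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}
\title{Counting geodesic cusp excursions at their summits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Haas's theorem on the rates at which a generic geodesic makes excursions, and approximating excursions, into a cusp of a finite area hyperbolic 2-orbifold. In suitable coordinates the Liouville measure is Lebesgue measure and the excursions are the points of a group orbit lying in a box. The two rates are then given by the areas of two plane regions. The proof removes the restriction on cone points of order two from the original theorem and from its application to diophantine approximation.
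\end{abstract}

\subjclass{30F35, 37E35, 53D25, 11K60}
\keywords{Hyperbolic orbifold, Fuchsian group, geodesic flow, cusp excursion, L\'evy constant}
\maketitle

\section{Introduction}

The good rational approximations to a real number can be seen as the visits of a geodesic to the cusp of the modular surface. The same picture is available for any Fuchsian group with a cusp, and it turns metric questions about approximation into questions about the geodesic flow; see \cite{haas05, nakada88, strat, sullivan}. In \cite{haas} Haas found the exact frequency of these visits on a finite area hyperbolic 2-orbifold, and also the frequency of the special visits that correspond to continued fraction convergents.

Our purpose is to give a simpler proof of that theorem. The only results it quotes are the ergodicity of the geodesic flow and Birkhoff's Ergodic Theorem. We begin with the notation and the statements.

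\subsection{Excursions into a cusp}

Let $\Gamma\subset\mathrm{PSL}_2(\RR)$ be a Fuchsian group for which $S=\HH/\Gamma$ has finite area, and suppose that the stabilizer of $\infty$ is generated by $T(z)=z+1$. Any cusp can be put in this position by a conjugation. The cusp neighborhood $C_d$ is the projection of the half-plane $\im z>1/d$. It need not be embedded.

A vector $\vv\in T_1S$ determines a unit speed geodesic $\gamma$ with $\dot\gamma(0)=\vv$. We say that $\gamma$ makes a \emph{$k$-excursion} at time $\tau$ if it is then tangent to $C_d$ for some $d<k$. This means that some lift of $\gamma$ to $\HH$ is tangent at time $\tau$ to the line $\im z=1/d$. The number $d$ is the \emph{depth}. For $k\le2$, the excursion is \emph{approximating} if the lift can be chosen so that its forward and backward endpoints form a pair in
\[
I=\big[(0,1)\times(-\infty,-1)\big]\cup\big[(-1,0)\times(1,\infty)\big].
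\]
Let $N_\vv(k)(t)$ be the number of times in $[0,t]$ at which $\gamma$ makes a $k$-excursion, and let $N^a_\vv(k)(t)$ be the number at which it makes an approximating one. Put
\[
\cA(k)=\begin{cases} k & \text{if } 0<k\le1,\\ 2-k+2\log k & \text{if } 1\le k\le2.\end{cases}
\]

\begin{thm}\label{counting}
There is a set of full measure in $T_1S$ on which
\begin{equation}\label{all}
\lim_{t\to\infty}\frac{N_\vv(k)(t)}{t}=\frac{k}{\pi\area(S)}\qquad\text{for every } k>0
\end{equation}
and
\begin{equation}\label{app}
\lim_{t\to\infty}\frac{N^a_\vv(k)(t)}{t}=\frac{\cA(k)}{\pi\area(S)}\qquad\text{for every } 0<k\le2.
\end{equation}
\end{thm}

This contains Theorem 1 of \cite{haas}, where \eqref{all} is stated for $k\le 2$ and under a hypothesis on elements of order two that excludes, for example, the Hecke groups other than the modular group. For embedded neighborhoods \eqref{all} also appears in Nakada's paper \cite{nakada10}. Up to scaling, $\cA$ is the Doeblin--Lenstra distribution function \cite{bjw}.

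Haas, following Nakada \cite{nakada88} and Stratmann \cite{strat}, counts returns to a thickened cross-section. His section lies over a specially chosen geodesic running out the cusp. Most of the work goes into showing, by two lemmas and a case analysis, that it can be thickened without overlapping itself. One also needs properties of the section from \cite{haas05}, and the fact that the times of crossing it interlace with the times of the excursions.

We avoid all of these steps by making two changes. First, we count lifts of $\gamma$ with multiplicity, so that overlaps do no harm. Second, we record each lift at the top of its semicircle, which is the very moment of the excursion, so that there are no two sequences of times to compare.

The first device is well known. Athreya, Parrish and Tseng \cite{apt} count approximations for lattices and translation surfaces by combining Birkhoff's theorem with the Siegel and Siegel--Veech mean value formulas, and Aggarwal and Ghosh \cite{ag} treat best approximations through Birkhoff sums. Our Proposition \ref{rate} follows the principle of \cite{apt}. There one counts vectors by the size of a coordinate. Here we count an orbit in $T_1\HH$ itself, which retains both the time of an excursion and the endpoints that decide whether it is approximating. The mean value formula, with its constant, then reduces to the definition of the measure on $T_1S$.

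\subsection{Approximation by $\Gamma$-rationals}

Let $\QQ(\Gamma)$ be the set of finite points in the orbit of $\infty$. If $g\in\Gamma$ sends $r\in\QQ(\Gamma)$ to $\infty$, we write $r=p/q$, where $q$ is the absolute value of the lower left entry of $g$. In the terminology of \cite{haas}, $r$ is a \emph{$\Gamma$-n-convergent} of $\xi\in(0,1)$ if $|\xi-r|<1/q^2$. It is a \emph{$\Gamma$-convergent} if, in addition, $g$ can be chosen with $(g(\xi),g(\infty))\in I$. List these as $p_n/q_n$ and $p^a_n/q^a_n$ respectively, in order of decreasing distance from $\xi$. A superscript $*$ will stand for either of the two cases.

\begin{thm}\label{levy}
For almost all $\xi\in(0,1)$,
\[
\lim_{n\to\infty}\frac{\log q^*_n}{n}
=-\frac12\lim_{n\to\infty}\frac1n\log\Big|\xi-\frac{p^*_n}{q^*_n}\Big|
=\begin{cases}\pi\area(S)/4 & \text{for n-convergents},\\ \pi\area(S)/(4\log2) & \text{for convergents}.\end{cases}
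\]
\end{thm}

For the modular group the second value is L\'evy's constant $\pi^2/(12\log 2)$. This is Theorem 2 of \cite{haas}, again without the hypothesis on $\Gamma$. Haas asked what the first value becomes for the excluded groups, and the answer is that it does not change. For Hecke groups the corresponding count by denominators is in \cite{nakada10}. Unlike the proof in \cite{haas}, ours does not use Sullivan's logarithm law \cite{sullivan}.

\subsection{The plan of the paper}
Section \ref{excursions} contains the whole proof of Theorem \ref{counting}. Section \ref{approximation} gives the application to Theorem \ref{levy}.

\section{Geodesic Excursions}\label{excursions}

\subsection{Geodesics and their summits}

Every unit speed geodesic in $\HH$ that is not vertical can be written in exactly one way as
\begin{equation}\label{alpha}
\alpha(t)=x+\frac{\tanh(t-\tau)-1}{u}+i\,\frac{\sech(t-\tau)}{|u|},\qquad (x,u,\tau)\in\RR^3,\ u\ne0.
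\end{equation}
Its forward endpoint is $x$ and its backward endpoint is $x-2/u$. It is horizontal only at time $\tau$, when it reaches its \emph{summit} $x-1/u+i/|u|$. We call $(x,u,\tau)$ the coordinates of $\alpha$, and of the vector $\dot\alpha(0)$. They are the usual endpoint coordinates \cite{nicholls}, with the signed depth $u$ in place of the backward endpoint.

The lifts of $\gamma$ are the parameterized geodesics whose initial vectors form the orbit $\Gamma\tilde\vv\subset T_1\HH$ lying over $\vv$. A vertical lift is never tangent to a horizontal line. So $\gamma$ makes a $k$-excursion at time $\tau$ precisely when it has a lift with coordinates $(x,u,\tau)$ and $|u|<k$.

We shall also use the fact that an element $g\in\Gamma$ which is not a power of $T$ has the form
\begin{equation}\label{mobius}
g(z)=g(\infty)-\frac{1}{q^2(z-r)},\qquad r=p/q=g^{-1}(\infty).
\end{equation}

\subsection{The flow and its invariant measure}

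The geodesic flow $G_s$ sends $(x,u,\tau)$ to $(x,u,\tau-s)$. The Liouville measure on $T_1\HH$ is $dm=dA\,d\theta$, where $dA$ is hyperbolic area and $\theta$ is the direction of the vector.

\begin{lemma}\label{lebesgue}
On the non-vertical vectors, $dm=dx\,du\,d\tau$.
\end{lemma}

\begin{proof}
By \eqref{alpha}, the base point $z$ and the direction $\theta$ of $\dot\alpha(0)$ satisfy
\[
\re z=x-\frac{1+\tanh\tau}{u},\qquad \im z=\frac{\sech\tau}{|u|},\qquad e^{i\theta}=\sgn(u)\sech\tau+i\tanh\tau.
\]
The Jacobian matrix is triangular, and its diagonal entries have absolute values $1$, $u^{-2}\sech\tau$ and $\sech\tau$. Their product $(\im z)^2$ cancels the density of $dA$.
\end{proof}

The group $\Gamma$ acts freely on $T_1\HH$ and preserves $m$. A Borel fundamental domain $F$ has measure $V=2\pi\area(S)$, so $m/V$ induces a probability measure $\mu$ on $T_1S$. For every Borel set $E\subset T_1\HH$,
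\begin{equation}\label{mean}
\int_{T_1S}\#(\Gamma\tilde\vv\cap E)\,d\mu(\vv)=\frac1V\sum_{g\in\Gamma}m(gF\cap E)=\frac{m(E)}{V}.
\end{equation}
By Hopf's theorem the flow on $T_1S$ is ergodic for $\mu$; see \cite{nicholls}. Birkhoff's theorem therefore says that, for each $f\in L^1(\mu)$ and almost all $\vv$,
\begin{equation}\label{birkhoff}
\lim_{t\to\infty}\frac1t\int_0^tf(G_s\vv)\,ds=\int_{T_1S} f\,d\mu.
\end{equation}

\subsection{Counting lifts}

Let $B$ be a Borel set of pairs $(x,u)$, with Euclidean area $|B|$. For an interval $J$, let $n_B(\vv,J)$ be the number of lifts of $\gamma$ with coordinates in $B\times J$.

\begin{prop}\label{rate}
If $|B|<\infty$, then $n_B(\vv,[0,t])/t\to|B|/V$ as $t\to\infty$, for almost all $\vv$.
\end{prop}

\begin{proof}
Let $f(\vv)=n_B(\vv,[0,1])$. By Lemma \ref{lebesgue} and \eqref{mean}, $\int f\,d\mu=|B|/V$. A lift $(x,u,\tau)$ of $\gamma$ with $(x,u)\in B$ contributes to $f(G_s\vv)$ exactly when $\tau-1\le s\le\tau$. Hence, for $t\ge 1$,
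\[
\int_0^{t-1}f(G_s\vv)\,ds\ \le\ n_B(\vv,[0,t])\ \le\ \int_{-1}^{t}f(G_s\vv)\,ds.
\]
Divide by $t$ and apply \eqref{birkhoff} at $\vv$ and at $G_{-1}\vv$.
\end{proof}

The next lemma, which is noted without proof in \cite{haas}, ensures that no excursion will be counted twice.

\begin{lemma}\label{once}
For almost all $\vv$, any two lifts of $\gamma$ that reach their summits at the same time differ by a power of $T$.
\end{lemma}

\begin{proof}
Suppose that $\alpha$ and $g\alpha$ reach their summits $z$ and $g(z)$ together, and that $g$ is not a power of $T$. Both tangent vectors are horizontal, so $g'(z)=q^{-2}(z-r)^{-2}$ is real. Since $\im z>0$, this forces $\re z=r$. The coordinates of $\alpha$ thus satisfy $x-1/u\in\QQ(\Gamma)$. As $\QQ(\Gamma)$ is countable, this condition defines a null set, and by \eqref{mean} almost every orbit $\Gamma\tilde\vv$ misses it.
\end{proof}

\subsection{Proof of Theorem \ref{counting}}

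Consider the regions
\begin{align*}
B_k&=\{(x,u)\mid 0<|u|<k,\ 0\le x<1\},\\
B^a_k&=\{(x,u)\mid 0<|u|<k,\ (x,x-2/u)\in I\}.
\end{align*}
The translation $T$ adds $1$ to $x$ and fixes $u$ and $\tau$. Among the translates of a lift with $0<|u|<k$, exactly one therefore has $(x,u)\in B_k$. At most one has $(x,u)\in B^a_k$, since on that region $|x|<1$ and $x$ has the sign of $u$. So whenever $\vv$ satisfies Lemma \ref{once},
\[
N^*_\vv(k)(t)=n_{B^*_k}(\vv,[0,t])\qquad\text{for all $k$ and $t$}.
\]

Clearly $|B_k|=2k$. The region $B^a_k$ is symmetric about the origin, and its upper half is given by $0<u<k$ and $0<x<\min(1,2/u-1)$. For $k\le2$ this gives
\[
|B^a_k|=2\int_0^k\min\Big(1,\frac2u-1\Big)\,du=2\cA(k).
\]
Since $V=2\pi\area(S)$, Proposition \ref{rate} yields \eqref{all} and \eqref{app} for all rational $k$, on a single set of full measure. The counting functions are nondecreasing in $k$ and the right-hand sides are continuous in $k$. The limits therefore hold on that set for the remaining $k$ as well. \qed

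\medskip
\noindent\textbf{Remark.} For either sign of $u$, the element $dx\,du$ is the hyperbolic area element at the summit $x-1/u+i/|u|$. The factor $k$ in \eqref{all} is thus the area of the strip $0\le\re z<1$, $\im z>1/k$ in $\HH$, whether or not this strip embeds in $S$.

\section{Diophantine Approximation by the Orbit of Infinity}\label{approximation}

As in \cite{haas, nakada10}, we compare the vertical geodesic $\beta(t)=\xi+ie^{-t}$ with a generic geodesic having the same forward endpoint. We discard the countably many $\xi$ of the form $(r+r')/2$ with $r,r'\in\QQ(\Gamma)$. The distances $|\xi-r|$ are then positive and distinct.

\subsection{The geometry of convergents}

Let $\alpha$ be a geodesic in $\HH$ running from a real number $y\notin\QQ(\Gamma)$ to $\xi$.

\begin{lemma}\label{compare}
Let $g$ be as in \eqref{mobius}. Then $g\beta$ and $g\alpha$ have coordinates $(g(\xi),u,\tau)$ and $(g(\xi),u',\tau')$, where
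\begin{align*}
u&=2q^2(r-\xi), & \tau&=-\log|\xi-r|,\\
u'&=u\,\frac{y-r}{y-\xi}, & \tau'&=\tau+\log|y-r|+C,
\end{align*}
and $C$ depends only on $\alpha$.
\end{lemma}

\begin{proof}
The formulas for $u=2/(g(\xi)-g(\infty))$ and $u'=2/(g(\xi)-g(y))$ follow from \eqref{mobius}. A summit is the foot of the perpendicular from $\infty$, so $\tau$ and $\tau'$ are the times at which $\beta$ and $\alpha$ meet the perpendiculars from $r$. On $\beta$ the foot is $\xi+i|\xi-r|$. For $\alpha$, take $h(z)=\pm(z-y)/(z-\xi)$, with the sign that preserves $\HH$. Then $h\alpha(t)=ie^{t-C}$ for some $C$, and the foot is sent to $i|h(r)|$.
\end{proof}

In particular, $r$ is one of the fractions $p^*_n/q^*_n$ if and only if some $g\in\Gamma$ with $g(r)=\infty$ has $(g(\xi),u)\in B^*_2$, and this $g$ is then unique.

Let $M(t)$ be the number of these fractions with $\tau\le t$. It is finite. Indeed, Shimizu's lemma \cite{shimizu} says that the lower left entry of an element of $\Gamma$ is either zero or at least $1$ in absolute value. Hence $q\ge1$, and distinct fractions $p/q$ and $p'/q'$ are at least $1/(qq')$ apart. The fractions counted by $M(t)$ have $q^2<e^t$ and lie within distance $1$ of $\xi$, so there are only finitely many.

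\subsection{Proof of Theorem \ref{levy}}

Put $B=B^*_2$ and $B(\lambda)=\{(x,\lambda u)\mid(x,u)\in B\}$. These regions increase with $\lambda>0$ and have area $\lambda|B|$. Almost every $\vv$ has the following two properties. First, Proposition \ref{rate} holds for every $B(\lambda)$ with $\lambda$ rational. Second, by \eqref{mean}, only finitely many lifts of $\gamma$ lie in the set
\[
E=\{(x,u,\tau)\mid |x|\le1,\ \tau\ge1,\ 0<|u|<\tau^{-2}\},
\]
which has finite volume. By Fubini's theorem, for almost every $\xi$ we can choose the geodesic $\alpha$ above so that $\dot\alpha(0)$ lies over such a vector $\vv$.

Fix a rational $\lambda>1$. By Lemma \ref{compare}, either of the conditions $\tau\to+\infty$ and $\tau'\to+\infty$ forces $r\to\xi$. So there are constants $t_0>K>0$ such that
\begin{equation}\label{close}
1/\lambda<u'/u<\lambda\quad\text{and}\quad|\tau'-\tau|\le K\qquad\text{whenever }\max(\tau,\tau')\ge t_0.
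\end{equation}
We also take $t_0$ larger than the summit time of $\alpha$, so that the translates $T^j\alpha$ play no role. For $t>t_0+K$ it follows that
\[
n_{B(1/\lambda)}(\vv,[t_0,t-K])\ \le\ M(t)\ \le\ M(t_0)+n_{B(\lambda)}(\vv,[0,t+K]).
\]
Dividing by $t$, and letting first $t\to\infty$ and then $\lambda\to1$, we get $M(t)/t\to|B|/V$.

Let $u_n,\tau_n,u'_n,\tau'_n$ be the coordinates belonging to $p^*_n/q^*_n$. Since $M(\tau_n)=n$,
\[
-\frac1n\log\Big|\xi-\frac{p^*_n}{q^*_n}\Big|=\frac{\tau_n}{n}\longrightarrow\frac{V}{|B|}.
\]
For large $n$ the corresponding lift $g\alpha$ is outside $E$. Then \eqref{close}, with $\lambda=2$, gives
\[
2>|u_n|>\tfrac12|u'_n|\ge\tfrac12(\tau_n+K)^{-2}.
\]
Thus $2\log q^*_n=\tau_n+\log(|u_n|/2)=\tau_n+O(\log n)$, and both expressions in the theorem equal $V/(2|B|)$. The stated values follow from $|B_2|=4$ and $|B^a_2|=4\log2$. \qed

\end{document}
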